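\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\obeta}{\overline{\beta}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\res}{\operatorname{res}}

\title[Plane curves with constant Tjurina number]{The equisingularity classes of plane curves with constant Tjurina number}
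\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the equisingularity classes of reduced complex plane curves, with any number of branches, on which the Tjurina number is constant, and we compute its value from the resolution graph. The classes with at most two branches are listed explicitly. We also give a formula for the maximal Tjurina number of an arbitrary class.
\end{abstract}

\maketitle

\section{Introduction}

Let $C=\{f=0\}$ be a reduced curve germ in $(\mathbb C^2,0)$. Its Milnor number $\mu$ is determined by the equisingularity class, whereas its Tjurina number
\[\tau=\dim_{\mathbb C}\mathbb C\{x,y\}/(f,f_x,f_y)\]
usually varies inside the class. Almir\'on and Hernandes \cite{AH} single out the problem of characterizing the classes on which $\tau$ is constant.
\medskip

The minimal value of $\tau$ in a class is given by a closed formula for branches \cite{ABM,GH20} and by an algorithm of Genzmer in general \cite{Gen24}. Constancy is a question about the special curves of the class, and the literature provides sufficient conditions for it. For a branch with semigroup $\langle\obeta_0,\dots,\obeta_g\rangle$, put $e_k=\gcd(\obeta_0,\dots,\obeta_k)$ and $n_k=e_{k-1}/e_k$. Then $\tau$ is constant if $n_g=2$, by Luengo and Pfister \cite{LP} for $g=2$ and by Abreu and Hernandes \cite{AbH} for all $g$. The main theorem of \cite{AH} treats two equisingular branches with conductor $c$ and intersection multiplicity $I>n_g\obeta_g$, and states that $\tau=2I+c-1$. Examples in \cite{AH} show that constancy can fail for three branches, and also for $I=n_g\obeta_g$.
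\medskip

In this paper we solve the problem for every number of branches. A direction $T$ at a rupture vertex of the resolution graph has a determinant $d_T$. We attach to it a half-integer $w_T$, computed by a short recursion along the graph. Our main result, Theorem \ref{thm:main}, says that $\tau$ is constant in the class if and only if
\[\sum_T\Big(1-\frac{w_T}{d_T}\Big)\le 2\qquad\text{at every rupture vertex.}\]
In that case
\[\tau=\mu-2p_g+b,\]
where $p_g$ is the geometric genus of the surface $z^2=f(x,y)$ and $b$ is the first Betti number of the exceptional divisor of a good resolution of it. Both are read off from the graph of $C$. Wahl \cite[Cor.~2.9]{W85} proved that $\tau\ge\mu-2p_g+b$ always holds, and Almir\'on \cite{Alm} applied this bound to plane curves. Thus a constant Tjurina number is always equal to Wahl's bound.
\medskip

The families of \cite{LP,AbH,AH} are instances of one construction. Doubling all the branches of an arbitrary reduced curve $B$ gives a class with constant Tjurina number $\mu(C)-\mu(B)$ (Corollary \ref{cor:double}), and those families are the case of irreducible $B$. Theorem \ref{thm:two} gives the complete list of classes with two branches and constant Tjurina number. It contains infinite families that do not come from doubling, such as the classes of $(y^{p}-x^{p+1})(y^{p+1}-x^{p+2})$, and some sporadic classes. Finally, Theorem \ref{thm:max} computes the maximal Tjurina number of every class.
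\medskip

We work with logarithmic forms on the resolution instead of value sets. Section \ref{sec:res} expresses $\tau$ through the local Euler characteristic of \cite{W93}. Section \ref{sec:log} encodes the orders of logarithmic forms by colourings of the graph. Such colourings, and their realization by gluing foliations as in Lins Neto \cite{LN}, were used by Genzmer \cite{Gen24} for generic curves; see also the computation of the minimal Saito number by Genzmer and Hernandes \cite{GH24}. The idea of deforming a curve to obstruct a form of low order also comes from Genzmer \cite{Gen20}. We prove the versions that we need. The main theorem is proved in Section \ref{sec:main}, and Sections \ref{sec:two} and \ref{sec:max} treat two branches and the maximal Tjurina number.

\section{Sheaves on the embedded resolution}\label{sec:res}

Let $X\to(\mathbb C^2,0)$ be a nonempty sequence of point blow-ups with exceptional divisor $E=\sum_{i\in V}E_i$. We assume that $D=E+\widetilde C$ has normal crossings, where $\widetilde C$ is the strict transform of $C$. The singular points of $D$ are called \emph{corners}. The dual graph has vertex set $V$ and carries $r_i=E_i\cdot\widetilde C$ arrows at $i$. The valence of $i$ is $v_i=E_i\cdot(D-E_i)$, and $i$ is a \emph{rupture vertex} if $v_i\ge3$. \emph{We always assume that no two rupture vertices are adjacent.} This is achieved by blowing up corners.

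We regard $X$ as a germ along $E$ and put $U=X\setminus E$. For $T\subseteq V$, let $X_T$ be the germ along $E_T=\sum_{i\in T}E_i$. Since $H^1(X_T,\cO)=0$, a line bundle on $X_T$ is determined by its degrees on the components of $E_T$. The matrix $(-E_i\cdot E_j)$ is positive definite of determinant $1$, and its inverse $(G_{ij})$ has positive integer entries.

Let $m_i$ and $\nu_i-1$ be the orders of $f$ and $dx\wedge dy$ along $E_i$, and put
\[K=\sum(\nu_i-1)E_i,\qquad H=\sum(\nu_i-m_i)E_i,\qquad \cE=\Omega^1_X(\log D).\]
The form $dx\wedge dy/f$ identifies $\det\cE$ with $\cO(H)$, and $H\cdot E_i=v_i-2$.

\subsection{Basic properties of the local Euler characteristic}

For a torsion-free coherent sheaf $\cF$ on $X$ which is locally free on $U$, set
\[\chi_0(\cF)=\dim\Gamma(U,\cF)/\Gamma(X,\cF)+\dim H^1(X,\cF).\]
For a divisor $A$ supported on $E$ we write $\chi_0(A)=\chi_0(\cO(A))$.

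\begin{lemma}\label{lem:chi}
Let $\cF'\subset\cF$ be such sheaves and $\cF''=\cF/\cF'$.
\begin{enumerate}
\item If $\cF''$ is supported on $E$, then $\chi_0(\cF')=\chi_0(\cF)+\chi(\cF'')$.
\item If $\cF''$ is torsion-free and locally free on $U$, then $\chi_0(\cF)=\chi_0(\cF')+\chi_0(\cF'')-n$, where $n$ is the dimension of the cokernel of $\Gamma(U,\cF)\to\Gamma(U,\cF'')$.
\item $\chi_0(A)=\frac12A\cdot(K-A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^2$ vanishes on $X$, (1) and (2) follow by counting dimensions in the cohomology sequences. By (1), $\chi_0(A-E_i)=\chi_0(A)+A\cdot E_i+1$. By adjunction the right side of (3) satisfies the same relation, and both sides vanish at $A=0$.
\end{proof}

\subsection{Tjurina number}

The sections of $\cE$ on $U$ form the module
\[\Omega^1(\log C)=\{(A\,dx+B\,dy)/f\;:\;Af_y-Bf_x\in(f)\}.\]
By Saito \cite{Saito} it is free of rank two, and the wedge product of a basis is a unit times $dx\wedge dy/f$. For $\omega\ne0$ in this module, put $L(\omega)=\sum l_iE_i$, where $l_i$ is the order of $\omega$ along $E_i$ as a meromorphic section of $\cE$. If $\omega$ belongs to a basis, it has no zeros on $U$. Then the induced map $\cO(L(\omega))\to\cE$ vanishes on a finite scheme $Z(\omega)$.

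\begin{proposition}\label{prop:tau}
For every divisor $A$ supported on $E$,
\begin{equation}\label{eq:tau1}
\chi_0(\cE(A))=\chi_0(A)+\chi_0(A+H)-(\mu-\tau).
\end{equation}
If $\omega$ belongs to a basis of $\Omega^1(\log C)$ and $L=L(\omega)$, then
\begin{equation}\label{eq:tau2}
\tau=\mu+L\cdot(H-L)+\operatorname{length}Z(\omega).
\end{equation}
\end{proposition}

\begin{proof}
The section $df/f$ of $\cE$ has residues $m_i>0$, so it has no zeros. It gives an exact sequence $0\to\cO(A)\to\cE(A)\to\cO(A+H)\to0$. On $U$ the image of the last map on sections is the ideal $(f_x,f_y):f$, of colength $\mu-\tau$. This proves \eqref{eq:tau1}.

Likewise $\omega$ gives $0\to\cO(L)\to\cE\to\mathcal I_{Z(\omega)}(H-L)\to0$. Now the last map is surjective on sections over $U$, because $\omega$ belongs to a basis. Hence $\chi_0(\cE)=\chi_0(L)+\chi_0(H-L)+\operatorname{length}Z(\omega)$. Comparing with \eqref{eq:tau1} for $A=0$ gives \eqref{eq:tau2}.
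\end{proof}

\section{Logarithmic differentials and patterns}\label{sec:log}

\begin{defin}
A \emph{pattern} $\cP$ consists of a set $\cD$ of rupture vertices and of one \emph{marked} vertex in each connected component of $V\setminus\cD$ that carries no arrow. We put $q_i=2-v_i$ for $i\in\cD$, $q_i=1$ for marked $i$, and $q_i=0$ otherwise. We also put
\[L_\cP=\sum_{i,j}G_{ij}q_jE_i,\qquad a_i(\cP)=\frac{m_i}2+\sum_jG_{ij}q_j=\sum_jG_{ij}\Big(q_j+\frac{r_j}2\Big).\]
\end{defin}

Thus $-L_\cP\cdot E_i=q_i$. We will show that the divisors $L_\cP$ bound the orders of logarithmic forms from below, and that each of them occurs in the class.

On $E_i$ we have the residue sequence
\[0\to\Omega^1_{E_i}(\log(D-E_i))\cong\cO_{\mathbb P^1}(v_i-2)\to\cE|_{E_i}\xrightarrow{\res_i}\cO_{E_i}\to0 .\]
Suppose that $r_i=0$ and let $\sigma$ be a section of $\cE|_{E_i}$. Let $\lambda_i=\res_i\sigma$, and for $j$ adjacent to $i$ let $\lambda_j$ be the value of $\res_j\sigma$ at $E_i\cap E_j$. The residue theorem for $\sigma-(\lambda_i/m_i)\,df/f$ gives the Camacho--Sad relation \cite{CS}
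\begin{equation}\label{eq:CS}
\sum_j\lambda_j\,E_j\cdot E_i=0 .
\end{equation}

\begin{proposition}\label{prop:bound}
Let $\cL$ be a line bundle on $E$, and let $\sigma:\cL\to\cE|_E$ be a map which is nonzero on every $E_i$. Then some pattern satisfies $q_i\le-\deg\cL|_{E_i}$ for all $i$.
\end{proposition}

\begin{proof}
Put $q_i'=-\deg\cL|_{E_i}$, and call $i$ dicritical if $\res_i\sigma=0$. If $i$ is not dicritical, $q_i'$ is the number of zeros of $\res_i\sigma$. If $i$ is dicritical, $q_i'+v_i-2$ is the number of zeros of $\sigma$ on $E_i$. Let $\cD$ be the set of dicritical rupture vertices. Then $q_i'\ge2-v_i$ on $\cD$ and $q'_i\ge0$ elsewhere. It remains to show that $q'$ cannot vanish on a whole component $\Sigma$ of $V\setminus\cD$ without arrows.

Suppose that it does. Then $\sigma$ has no zeros on $E_\Sigma$, and the dicritical vertices of $\Sigma$ have valence $2$. But $\sigma$ vanishes at any corner of two dicritical components. Hence the neighbours of a dicritical vertex of $\Sigma$ are not dicritical, and they lie in $\Sigma$. So $\Sigma$ contains a connected component $\Sigma'$ of the set of non-dicritical vertices. The bundle $\cL$ is trivial on the tree $E_{\Sigma'}$, and the residues $\lambda_i=\res_i\sigma$, $i\in\Sigma'$, are nonzero constants. By \eqref{eq:CS}, the divisor $\sum_{j\in\Sigma'}\lambda_jE_j$ is orthogonal to all its components. This contradicts negative definiteness.
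\end{proof}

\begin{proposition}\label{prop:real}
Given a pattern $\cP$, there are a curve with the same weighted resolution graph and arrows as $C$, and a logarithmic form $\omega$ along it, such that $L(\omega)=L_\cP$ and $\cO(L_\cP)\to\cE$ has no zeros. Moreover, near a general point of $E_i$, $i\in\cD$, there are coordinates $(s,t)$ with $E_i=\{s=0\}$ in which $\omega$ is a unit times $s^{l_i}dt$.
\end{proposition}

\begin{proof}
We construct pieces of the surface, each with a line subbundle of the logarithmic cotangent bundle having degree $-q_i$ on $E_i$.

For $i\in\cD$, take the total space of the line bundle of degree $E_i^2$ on $\mathbb P^1$, with its zero section and $v_i$ fibres. Of these fibres, $r_i$ will be branches. The subbundle is the pull-back of the sheaf of forms on $\mathbb P^1$ with simple poles at the $v_i$ points. Its degree is $v_i-2$.

For a component $\Sigma$ of $V\setminus\cD$, take $X_\Sigma$ with the branches of $\widetilde C$ that meet $E_\Sigma$. Let $S$ be one of these branches. If there is none, let $S$ be a disc transversal to the marked component at a general point. There are positive integers $n,\lambda_k$ such that $nS+\sum_{k\in\Sigma}\lambda_kE_k$ is numerically trivial on $E_\Sigma$. It is therefore the divisor of a function $g$ on $X_\Sigma$. The form $dg/g$ has residue $\lambda_k\ne0$ along $E_k$, so in the first case it spans a trivial subbundle. In the second case, write $g=t^{\lambda_k}s^n$ near $S=\{s=0\}$, and use there the generator $s\,dg/g=\lambda_ks\,dt/t+n\,ds$. This gives a subbundle of degree $-1$ on the marked component and $0$ on the others.

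Consider an edge joining $i\in\cD$ to $k\in\Sigma$. On the first piece choose coordinates $(s,t)$ with $E_i=\{s=0\}$ and fibration $t$. On the second choose coordinates with $g=t^{\lambda_k}$. Both subbundles are spanned by $dt/t$, so they glue when we plumb the pieces by identifying these coordinates. The resulting surface has the given weighted graph. By Castelnuovo's criterion it contracts to a smooth germ, and the branches map to a curve equisingular to $C$. The subbundle has the degrees of $\cO(L_\cP)$, so it is isomorphic to it. Let $\omega$ be the image of the meromorphic section $1$.
\end{proof}

\begin{rem}\label{rem:empty}
The construction also applies to the empty curve. Then $\omega$ is holomorphic on $(\mathbb C^2,0)$, so $a_i(\cP)=l_i\ge0$ for all $i$ and $\cP$.
\end{rem}

\subsection{Weights of directions}

The $v_i$ \emph{directions} at $i$ are the arrows at $i$ and the connected components $T$ of $V\setminus\{i\}$. Put $d_T=\det(-E_j\cdot E_k)_{j,k\in T}$, and $d_T=1$ for an arrow. The entry $G_{ik}$ is the product of the determinants of the components of the complement of the path from $i$ to $k$ \cite[\S20]{EN}. In particular $G_{ii}=\prod_Td_T$, and for $k\in T$ the number $\ell_k=d_TG_{ik}/G_{ii}$ is a positive integer.

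For a rupture vertex $i$ and a component $T$ of $V\setminus\{i\}$, define
\[w_T=\min\sum_{k\in T}\ell_k\Big(q_k+\frac{r_k}2\Big),\]
the minimum being over the patterns with $i\in\cD$. Define $u_T$ in the same way, but omitting any mark in the component of $V\setminus\cD$ adjacent to $i$. For an arrow put $u_T=w_T=\frac12$.

\begin{lemma}\label{lem:equiv}
We have $a_i(\cP)\ge0$ for all $i$ and $\cP$ if and only if the directions at each rupture vertex satisfy
\begin{equation}\label{eq:crit}
\sum_T\Big(1-\frac{w_T}{d_T}\Big)\le2 .
\end{equation}
\end{lemma}

\begin{proof}
A pattern with $i\in\cD$ is chosen independently in each direction at $i$. So the minimum of $a_i(\cP)/G_{ii}$ over these patterns is $2-v_i+\sum w_T/d_T$. Thus \eqref{eq:crit} says that $a_i(\cP)\ge0$ whenever $i\in\cD$. Assume this, and write $A=\sum a_i(\cP)E_i=A_+-A_-$ with $A_\pm$ effective and without common components. For $k\notin\cD$ we have $A\cdot E_k=-q_k-r_k/2\le0$. Hence $0\ge A\cdot A_-\ge-A_-^2$, and $A_-=0$.
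\end{proof}

The weights are computed recursively. A direction without rupture vertices has $(u_T,w_T)=(\frac12,\frac12)$ if it ends in an arrow. Otherwise it is called a \emph{leg}, and $(u_T,w_T)=(0,1)$. In any other direction $T$ at $i$, let $j$ be the first rupture vertex. Let $(d_\alpha,u_\alpha,w_\alpha)$ be the data of the directions at $j$ not containing $i$, and put $\Pi=\ell_j=\prod d_\alpha$. Let $\lambda$ be the least $\ell_k$ with $k$ strictly between $i$ and $j$. Then
\begin{equation}\label{eq:rec}
\begin{gathered}
A=\Pi\sum_\alpha\frac{u_\alpha}{d_\alpha},\qquad
B=\Pi\Big(1-\sum_\alpha\Big(1-\frac{w_\alpha}{d_\alpha}\Big)\Big),\\
u_T=\min\{A,B\},\qquad
w_T=\min\Big\{u_T+\lambda,\ A+\Pi,\ A+\Pi\min_\alpha\frac{w_\alpha-u_\alpha}{d_\alpha}\Big\}.
\end{gathered}
\end{equation}
Indeed, $A$ corresponds to $j\notin\cD$ and $B$ to $j\in\cD$. For $w_T$, the component adjacent to $i$ needs a mark or an arrow. This lies between $i$ and $j$, at $j$, or in one of the directions $\alpha$.

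\section{The classes with constant Tjurina number}\label{sec:main}

Call $i$ even or odd according to the parity of $m_i$, and write
\[\operatorname{div}f=2W+R,\qquad W=\sum\lfloor m_i/2\rfloor E_i,\qquad R=\widetilde C+\sum_{i\text{ odd}}E_i .\]
For even $i$ put $\rho_i=R\cdot E_i=-2W\cdot E_i$. Let $\eta$ be the number of edges joining two even vertices, and let $\gamma$ be the number of even vertices with $\rho_i=0$. Set
\[b=\sum_{i\text{ even}}(\rho_i-2)+\eta+\gamma .\]
The double cover of $X$ branched along $R$ shows that $b$ is the Betti number of the introduction and that $W\cdot(K-W)=2p_g$. We will not use this interpretation.

\begin{theorem}\label{thm:main}
For a reduced plane curve $C$, the following are equivalent.
\begin{enumerate}
\item The Tjurina number is constant in the equisingularity class of $C$.
\item $a_i(\cP)\ge0$ for every vertex $i$ and every pattern $\cP$.
\item Inequality \eqref{eq:crit} holds at every rupture vertex.
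\end{enumerate}
In this case $\tau=\mu-W\cdot(K-W)+b$.
\end{theorem}

Conditions (2) and (3) are equivalent by Lemma \ref{lem:equiv}. The next two propositions prove the rest.

\begin{proposition}
If $a_i(\cP)<0$ for some pattern and some $i\in\cD$, then $\tau$ is not constant in the class.
\end{proposition}

\begin{proof}
We may assume that $C$ and $\omega$ are given by Proposition \ref{prop:real}. Let $U_1$ be a bidisc $\{|s|<1,\,|t|<2\}$ which meets $D$ only in $E_i=\{s=0\}$, and on which $\omega=s^{l_i}\phi\,dt$ and $f=s^{m_i}\psi$ with units $\phi,\psi$. The number $k=-2a_i(\cP)=-m_i-2l_i$ is a positive integer.

Let $U_0$ be a neighbourhood of $E\setminus\{s=0,\,|t|\le\frac12\}$, and let $\Delta$ be a small disc. After shrinking around $E$, glue $U_0\times\Delta$ to $U_1\times\Delta$ by
\[(s,t,\varepsilon)\mapsto(s,\;t+\varepsilon s^k/t,\;\varepsilon).\]
This map is the identity on $s=0$. We obtain a smooth threefold containing $D\times\Delta$. A smooth divisor which is a $\mathbb P^1$-bundle with normal degree $-1$ on the fibres can be blown down smoothly \cite{FN}. So we can contract the divisors $E_j\times\Delta$ one after another. The image of $\widetilde C\times\Delta$ is a family $F(x,y,\varepsilon)=0$ of curves in the class of $C$, singular at most at the origin, with $F(x,y,0)=f$.

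Suppose that $\tau$ is constant. Then $\mathbb C\{x,y,\varepsilon\}/(F,F_x,F_y)$ is flat over $\mathbb C\{\varepsilon\}$, so every relation between $f,f_x,f_y$ lifts. Hence $\omega$ extends to a holomorphic family $\omega_\varepsilon$ of logarithmic forms. Let $\dot\omega_j$ be its derivative at $\varepsilon=0$ in the product chart $U_j\times\Delta$. Off $E$, both $\omega$ and $\dot\omega_j$ are logarithmic along $\widetilde C$. So $\beta_j=f\,\omega\wedge\dot\omega_j$ is a holomorphic, hence closed, $2$-form on $U_j\setminus E$. On the overlap, $\dot\omega_0-\dot\omega_1$ is, up to sign, the Lie derivative of $\omega$ along $s^kt^{-1}\partial_t$. Therefore
\[\pm(\beta_0-\beta_1)=s^{m_i+2l_i}\psi\phi^2\,dt\wedge d(s^k/t)=k\,\psi\phi^2\,\frac{dt}t\wedge\frac{ds}s .\]
This form has nonzero integral over the torus $\{|s|=\delta,\,|t|=1\}$, for small $\delta>0$. On the other hand, the torus cuts the boundary of a tubular neighbourhood of $E$ into two compact pieces, one in $U_1\setminus E$ and one in $U_0\setminus E$. By Stokes' theorem both $\beta_0$ and $\beta_1$ have integral zero, a contradiction.
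\end{proof}

\begin{proposition}
If $a_i(\cP)\ge0$ for all $i$ and $\cP$, then $\tau(C)=\mu-W\cdot(K-W)+b$.
\end{proposition}

\begin{proof}
Consider the vector bundle $\cG=\Omega^1_X(\log R)(W)\subset\cE(W)$. Residues give
\begin{equation}\label{eq:quot}
\cE(W)/\cG=\bigoplus_{i\text{ even}}\cO_{E_i}(W),\qquad\deg\cO_{E_i}(W)=-\rho_i/2 .
\end{equation}
For $T\subseteq V$, let $M_T=\Gamma(\cG(*E_T)/\cG)$ be the space of principal parts along $E_T$, and let $\partial_T:M_T\to H^1(X_T,\cG)$ be the connecting map. Let $M_T^+\subseteq M_T$ consist of the principal parts lying in $\cE(W)/\cG$. By \eqref{eq:quot}, such a principal part is given by constants on the even components of $E_T$ with $\rho_i=0$.

Since $\det\cG=\cO(K+R+2W)\cong\cO(K)$, we have $\cG^\vee(K)\cong\cG$. For an effective divisor $A$ supported on $E_T$, Serre duality gives $H^1(\cG|_A)^*\cong H^0(\cG(A)|_A)$. By the theorem on formal functions,
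\begin{equation}\label{eq:dual}
\dim M_T=\dim H^1(X_T,\cG)<\infty .
\end{equation}

\emph{Step 1: $\partial_T$ is injective on $M_T^+$.} Suppose that an element of $M_T^+$ is the principal part of a form $\omega$ on $X_T$. Let $T_0$ be the set of even $i\in T$ with $\rho_i=0$. The curve $E_{T_0}$ does not meet $R$, and its connected components are simply connected. So $f$ has a square root $z$ near $E_{T_0}$. There the form $z\omega$ is logarithmic with poles only on $E_{T_0}$. Its residues satisfy \eqref{eq:CS}, so they vanish by negative definiteness.

\emph{Step 2: $M_V=M_V^+$.} Let $S$ be the set of those $i$ for which some element of $M_V$ is not in $\cE(W)/\cG$ at the general point of $E_i$. Since $\cE(W)$ is locally free, it suffices to show that $S$ is empty. Suppose that it is not. A general $\xi\in M_V$ has the stated property at all $i\in S$.

Put $T=V\setminus S$. As $M_T\subseteq M_V$, the definition of $S$ gives $M_T=M_T^+$. By Step 1 and \eqref{eq:dual}, $\partial_T$ is bijective. After subtracting an element of $M_T$, we may therefore assume that the class of $\xi$ in $H^1(X_T,\cG)$ is zero. Then $\xi$ is the principal part of a meromorphic form $\omega_T$ on $X_T$. Each connected component of $E_T$ meets $E_S$, so $\omega_T$ does not vanish identically near any of them.

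Let $L=\sum l_iE_i$, where $l_i$ is the order in $\cE$ of $\omega_T$ for $i\in T$, and of $\xi$ for $i\in S$. For $i\in S$ we have $l_i\le-\lfloor m_i/2\rfloor-1$. Cover $E$ by a neighbourhood of $E_T$, on which we use $\omega_T$, and by open sets disjoint from $E_T$, on which we choose representatives of $\xi$. On the overlaps these forms differ by sections of $\cG\subset\cE(W)\subset\cE(-L-E)$. So they glue to a map $\cO_E(L)\to\cE|_E$, which is nonzero on every component. Proposition \ref{prop:bound} gives a pattern with $q_i\le-L\cdot E_i$ for all $i$, and hence $L_\cP\le L$. For $i\in S$ we get $a_i(\cP)\le l_i+m_i/2<0$, contrary to the hypothesis.

\emph{Step 3: the value of $\tau$.} We have $\Gamma(U,\cG)/\Gamma(X,\cG)=\ker\partial_V=0$ and $\dim H^1(X,\cG)=\dim M_V^+=\gamma$. Thus $\chi_0(\cG)=\gamma$. By \eqref{eq:quot}, Lemma \ref{lem:chi} and \eqref{eq:tau1},
\[\gamma=\chi_0(W)+\chi_0(W+H)-(\mu-\tau)+\sum_{i\text{ even}}(1-\rho_i/2).\]
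Let $E'$ be the sum of the even components. Then $W+H=K-(W-E')$, so
\[\chi_0(W+H)=\chi_0(W-E')=\chi_0(W)+\chi(\cO_{E'}(W))=\chi_0(W)+\sum_{i\text{ even}}(1-\rho_i/2)-\eta .\]
It follows that $\mu-\tau=2\chi_0(W)-b=W\cdot(K-W)-b$.
\end{proof}

\subsection{Doubled branches}

A \emph{fork} is a vertex of valence $3$ with either two arrows, or one arrow and a leg of determinant $2$.

\begin{proposition}\label{prop:fork}
Let $C'$ be obtained from $C$ by deleting the branch or the two branches attached to a fork. If $C'$ is empty, then $\tau$ is constant in the class of $C$. Otherwise, $\tau$ is constant in the class of $C$ if and only if it is constant in the class of $C'$.
\end{proposition}

\begin{proof}
We use $X$ for both curves. By Theorem \ref{thm:main} and Remark \ref{rem:empty}, it suffices to show that the inequalities \eqref{eq:crit} hold for $C$ if and only if they hold for $C'$.

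For a direction whose only rupture vertex is the fork $j$, the recursion \eqref{eq:rec} gives $A=1$, $B=0$ and $(u,w)=(0,1)$. For $C'$ this direction is a leg, which has the same weights. So the inequalities at the other rupture vertices are the same for both curves.

Now take a pattern of $C$ with $j\in\cD$, where the leg of the fork, if present, is marked at its end (this minimizes $a_j$). Remove $j$ from $\cD$ and erase that mark. We get a pattern of $C'$ with the same $a_j$, because the terms removed add up to $G_{jj}(-1+\frac12+\frac12)=0$. Hence the inequality at $j$ follows from the inequalities for $C'$ and Lemma \ref{lem:equiv}.
\end{proof}

\begin{corollary}\label{cor:double}
Let $B$ be any reduced plane curve. On an embedded resolution of $B$, write each branch as $t=0$, where $s=0$ is the exceptional divisor. Replace it by $t^2=s^k$, with $k\ge1$ depending on the branch, and let $C$ be the resulting curve in $(\mathbb C^2,0)$. Then every curve equisingular to $C$ has $\tau=\mu(C)-\mu(B)$.
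\end{corollary}

\begin{proof}
Each of the $r$ branches of $B$ produces a fork, so $\tau$ is constant by Proposition \ref{prop:fork}. Let $k_p$ be the coordinates of $W$ in the basis of total transforms of the blown-up points $p$. On the resolution of $B$ they are the multiplicities of $B$, and at the later points they are $0$ or $1$. Thus $W\cdot(K-W)=\sum k_p(k_p-1)=2\delta(B)$. The even vertices form a tree, with $\rho_i=2$ at the $r$ forks and $\rho_i=0$ elsewhere. So $b=r-1$, and $\mu-\tau=2\delta(B)-r+1=\mu(B)$.
\end{proof}

For irreducible $B$ and even $k$ we have $\mu(C)=2I+2c-1$ and $\mu(B)=c$, which gives the formula of \cite{AH}. Odd $k$ gives the result of \cite{LP,AbH}.

\begin{ex}
The curve $\prod_{i=1}^k(y^4-x^{4i})$ has no fork. Its $i$-th rupture vertex has four arrows. By \eqref{eq:rec}, the direction towards the next rupture vertex has $(d,u,w)=(1,-1,1)$, and the direction towards the previous one has $(d,u,w)=(i,1-i,i)$. So \eqref{eq:crit} is an equality at each rupture vertex, and $\tau$ is constant for every $k$.
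\end{ex}

\section{The classification for one and two branches}\label{sec:two}

Here $X$ is the minimal embedded resolution with at least one blow-up, followed by the blow-up of the corners between rupture vertices. The \emph{root} is the first exceptional component. We recall the shape of the graph (see \cite[Appendix to Ch.~I]{EN} and \cite{Wall}).

Each characteristic exponent of a branch gives a rupture vertex on the path from the root to its arrow. At the $k$-th such vertex, the direction of the branch has determinant $1$. The direction of the root has determinant $\obeta_k/e_k$, and in it $\ell_{\mathrm{root}}=\obeta_0/e_{k-1}$. A further direction has determinant $n_k$.

For two branches, let $\kappa$ be the contact order of their Puiseux series in general coordinates. The paths to the two arrows separate at a vertex $P$. It is the root if $\kappa=1$ and a rupture vertex otherwise. There are no other rupture vertices. If $\kappa$ is characteristic for neither branch, the directions of both branches at $P$ have determinant $1$. The directions of determinant $n_k$ above are legs, with one exception: if $\kappa$ is characteristic for exactly one branch, this direction at $P$ contains the other branch.

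Suppose that the last characteristic vertex of a branch has three directions: its arrow, a leg of determinant $p=n_g$, and the direction of the root, with determinant $d=\obeta_g$ and weight $w$. Then \eqref{eq:crit} reads
\begin{equation}\label{eq:end}
\frac wd\ge\frac12-\frac1p .
\end{equation}

\begin{proposition}\label{prop:one}
The Tjurina number is constant in the class of a branch if and only if the branch is smooth, or $n_g=2$, or its semigroup is $\langle3,4\rangle$ or $\langle3,5\rangle$.
\end{proposition}

\begin{proof}
If $p=2$, the last vertex is a fork. Let $p\ge3$. Marking the root shows that $w\le\obeta_0/p$, so \eqref{eq:end} forces $\obeta_g\le2\obeta_0$. Since $\obeta_2>n_1\obeta_1$, this implies $g=1$. Then $w=1$, and \eqref{eq:end} becomes $1/p+1/d\ge1/2$.
\end{proof}

\begin{theorem}\label{thm:two}
The Tjurina number is constant in the class of a curve with two branches $C_1,C_2$ if and only if, up to their order, one of the following holds.
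\begin{enumerate}
\item[(a)] Both branches are smooth, or they are equisingular with $I>n_g\obeta_g$.
\item[(b)] $C_1$ is as in Proposition \ref{prop:one}, $C_2$ has $n_g=2$, and the last characteristic exponent $\beta_g/\beta_0$ of $C_2$ is greater than $\kappa$.
\item[(c)] The class is that of $E_7$, that is, of $y(y^2-x^3)$.
\item[(d)] There is a plane branch semigroup $\Gamma=\langle b_0,\dots,b_h\rangle$, $h\ge0$, such that the semigroups of $C_1$ and $C_2$ have minimal generators
\[p'b_0<\dots<p'b_h<d'\qquad\text{and}\qquad pb_0<\dots<pb_h<d,\]
with $p\ge3$ and $I=pd'$. Moreover, the pair of reduced fractions $(d'/p',d/p)$ is one of the following, where $N$ is an integer:
\begin{enumerate}
\item[(d1)] $\big(N+\frac13,N+\frac23\big)$, with $\Gamma$ arbitrary;
\item[(d2)] $\big(N-\frac1{p-1},N-\frac1p\big)$, with $\Gamma$ as in Proposition \ref{prop:one};
\item[(d3)] $\big(1+\frac1{p+1},1+\frac1p\big)$, with $h=0$;
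\item[(d4)] $(\frac54,\frac53)$, $(\frac85,\frac74)$, $(\frac43,\frac74)$, $(\frac54,\frac75)$, $(\frac32,\frac73)$ or $(\frac32,\frac83)$, with $h=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Call a branch \emph{long} if it has a characteristic exponent greater than $\kappa$. If a long branch has $n_g=2$, its last vertex is a fork. Propositions \ref{prop:fork} and \ref{prop:one} then show that constancy is equivalent to (b). So we assume that every long branch has $n_g\ge3$.
\medskip

\emph{No branch is long.} If $\kappa$ is characteristic for neither branch, we are in case (a). Then $P$ is a fork or $C$ is a node, and $\tau$ is constant. Otherwise $P$ is the last characteristic vertex of $C_1$, say, and the direction of the root has $w/d\le\obeta_0/(p\obeta_g)<1/p$, where $p=n_g$. If $\kappa$ is characteristic for both branches, \eqref{eq:crit} reads $1\le1/p+w/d$, which is false. If it is characteristic for $C_1$ only, \eqref{eq:crit} reads $1/2\le1/(2p)+w/d$. This forces $(p-1)\obeta_g\le2\obeta_0$, so $p=2$, $g=1$ and $w=1$. The inequality then holds only for $d=3$, which is case (c).
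\medskip

\emph{Both branches are long.} Let $Q_1,Q_2$ be their last vertices. Take $\cD=\{Q_1,Q_2\}$, and mark the root and the ends of the two legs. Consider the sum defining the weight $w$ of the root direction at $Q_1$. The vertex $Q_2$ and its leg, of determinant $p_2\ge3$, contribute $\ell_{Q_2}(1/p_2-1/2)<0$. Hence $w<\obeta_0/p$. As in Proposition \ref{prop:one}, \eqref{eq:end} forces $g=1$ for $C_1$. Then $w\le\frac12$ and $w/d\le\frac18$, so \eqref{eq:end} fails.
\medskip

\emph{Only $C_2$ is long.} Let $Q$ be its last vertex, with data $p,d,w$ as in \eqref{eq:end}. Let $Q'$ be the last rupture vertex strictly between $P$ and $Q$, or $Q'=P$ if there is none. Let $p'$ be the determinant of the direction of $Q$ at $P$.

Suppose first that $p'=1$ or $Q'\ne P$. Then the direction of $Q$ at $Q'$ has determinant $1$. So $G_{Q'Q}=pG_{Q'Q'}$, and $G_{Q'Q}^2<G_{Q'Q'}G_{QQ}$ gives $d>pG_{Q'Q'}$. Thus \eqref{eq:end} requires
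\[w\ge d/(2p)>G_{Q'Q'}/2 .\]
In the sum defining $w$ we have $\ell_k=G_{Q'k}$, except for $k$ strictly between $Q'$ and $Q$. If $p'=1$, then $G_{PP}\le G_{Q'P}$, so $G_{Q'P}\le G_{Q'Q'}$ by positive definiteness. Taking $\cD=\{Q\}$, only the arrow of $C_1$ contributes, and $w\le G_{Q'P}/2\le G_{Q'Q'}/2$. If $p'>1$ and $Q'\ne P$, take $\cD=\{P,Q\}$, and mark the root and the end of the leg at $Q'$. The second mark contributes at most $G_{Q'Q'}/2$. The vertex $P$ and the root contribute $\ell_P\big(\obeta_0/(p'\obeta_g)-\frac12\big)<0$, where the generators are those of $C_1$. In both cases \eqref{eq:end} fails.
\medskip

It remains to treat $p'>1$ and $Q'=P$. This is exactly the situation where the semigroups and $I$ have the form in (d), with $d'/p'<d/p$. Here we use that, for given semigroups, $I$ determines $\kappa$.

The root direction at $P$ has weights $(u_0,w_0)=(0,1)$ if $h=0$, and
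\[(u_0,w_0)=(b_0-(n_h-1)b_h,\ b_0)\qquad\text{if }h\ge1,\]
where $n_h$ refers to $\Gamma$. This follows by induction from \eqref{eq:rec}. Indeed, if $(u',w')$ are the weights at the previous stage, then $n_h(w'-u')<b_h$, $A=n_hu'$, $B=n_hw'-(n_h-1)b_h$ and $\lambda>\Pi=n_hb_h$, the last inequality by positive definiteness. So $u_0=B$ and $w_0=n_hw'$.

For $k$ on the path from $P$ to $Q$, let $x_k$ and $y_k$ be the determinants of the directions towards the root and towards the leg at $Q$. The fractions $x_k/y_k$ run from $d'/p'$ to $d/p$. Expanding the determinant of the graph along an edge gives $x_{k+1}y_k-x_ky_{k+1}=1$. Let $\lambda/\lambda'$ be the fraction with least numerator and denominator strictly between $d'/p'$ and $d/p$. It occurs among the $x_k/y_k$, since otherwise $(\lambda,\lambda')$ would be a positive integer combination of two consecutive vectors $(x_k,y_k)$. By \eqref{eq:rec}, the inequalities at $P$ and $Q$ are therefore
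\begin{align}
p'-2b_0p'/d'&\le\min\{p,\ 2-p+2\lambda'\},\label{eq:P}\\
d-2d/p&\le\min\{d'+2u_0,\ 2b_0-d'+2\lambda\}.\label{eq:Q}
\end{align}

From \eqref{eq:Q} we get $(p-2)d/p\le d'<p'd/p$, so $p'\ge p-1$. The number $2b_0p'/d'$ lies in $(1,2)$ if $h=0$ and $d'<2p'$, and in $(0,1)$ otherwise. So, for $p'\ge p-1$, inequality \eqref{eq:P} holds exactly in the following cases:
\begin{enumerate}
\item[(I)] $p'\in\{p-1,p\}$ and $\lambda'\ge p-1$;
\item[(II)] $h=0$, $d'<2p'$, and either $p'=p+1$ and $\lambda'\ge p-1$, or $p'=p-1$ and $\lambda'=p-2$.
\end{enumerate}

Put $n=\max\{p,p'\}$, and list the Farey fractions of order $n$ in $[d'/p',d/p]$. Their denominators are at least $n-1$ in case (I) and at least $n-2$ in case (II). Both $n$ and $n-1$ occur, because consecutive denominators are coprime. So two consecutive terms have denominators $t+1$ and $t$. Up to sign and integer translation, these terms are $\frac1{t+1}$ and $\frac1t$. Up to the same symmetries, the list is therefore part of
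\[
\begin{array}{ll}
\text{(I)}&\frac1n,\frac1{n-1}\ \ (n\ge4),\qquad\frac13,\frac12,\frac23\ \ (n=3);\\[4pt]
\text{(II)}&\frac1n,\frac1{n-1},\frac1{n-2}\ \ (n\ge6),\qquad\frac15,\frac14,\frac13,\frac25\ \ (n=5),\qquad\frac14,\frac13,\frac12,\frac23,\frac34\ \ (n=4).
\end{array}
\]
The remaining case, (II) with $n=3$, means $d'/p'=\frac32$ and $d>6$. Hence (I) gives the pairs in (d1) and (d2). Case (II) gives (d3), the first four pairs in (d4), and the pairs $(\frac32,\frac d3)$ with $d>6$.

In case (II) only \eqref{eq:Q} remains to be checked. It holds for (d3), where $\lambda=d+d'$. For the first four pairs in (d4) we have $\lambda=3,5,3,4$, and it reads $\frac53\le3$, $\frac72\le4$, $\frac72\le4$, $\frac{21}5\le5$. For $(\frac32,\frac d3)$ we have $\lambda=2$, and it reads $d\le9$, so $d=7$ or $8$.

In case (I), note that $N\ge n_hb_h$ if $h\ge1$, with strict inequality for (d2). We must also check the $h$ rupture vertices before $P$. For (d1), $\lambda=2N+1$ and \eqref{eq:Q} reduces to $N+u_0\ge0$, which is true. By \eqref{eq:rec}, the direction of $P$ at the preceding rupture vertex has weights $(0,1)$. So the remaining inequalities are those of the empty curve, and they hold by Remark \ref{rem:empty}.

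For (d2) that direction has weights $(\frac12,\frac12)$. So the remaining inequalities are those of a branch with semigroup $\Gamma$, and they hold exactly when $\Gamma$ is as in Proposition \ref{prop:one}. Finally, $\lambda=d+d'$ and \eqref{eq:Q} reduces to $N>-2u_0$. This holds for all such $\Gamma$. Indeed, $-2u_0$ is $0$ for $h=0$, it is less than $2b_h$ for $n_h=2$, and it is $10$ and $14$ for $\langle3,4\rangle$ and $\langle3,5\rangle$.
\end{proof}

\section{The maximal Tjurina number in the general case}\label{sec:max}

When $\tau$ is not constant, the patterns still determine its largest value. Put
\[\tau(\cP)=\mu+L_\cP\cdot(H-L_\cP)=\mu+\sum_{i,j}G_{ij}\,q_i\,(q_j+v_j-2).\]

\begin{theorem}\label{thm:max}
Let $C$ be a reduced plane curve. If a pattern satisfies $2a_i(\cP)\le\nu_i$ for all $i$, then $\tau(\cP)$ is the Tjurina number of a curve equisingular to $C$. The largest of these numbers is the maximal Tjurina number in the class.
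\end{theorem}

\begin{proof}
Put $Y_\cP=H/2-L_\cP$. The condition on $\cP$ says that $Y_\cP\ge0$, and $\tau(\cP)=\mu+H^2/4-Y_\cP^2$.

Let $Y_\cP\ge0$, and take the curve and the form $\omega$ of Proposition \ref{prop:real}. By \eqref{eq:tau2}, it suffices to show that $\omega$ belongs to a basis. If not, it is a combination of a basis with coefficients vanishing at the origin. So a general logarithmic form $\omega'$ has $A=L_\cP-L(\omega')\ge E$. As a section of $\cO(H-L_\cP-L(\omega'))=\cO(2Y_\cP+A)$, the product $\omega\wedge\omega'$ vanishes on $E$. Hence, on $E$, the map $\cO(L(\omega'))\to\cE$ factors through the subbundle $\cO(L_\cP)$. This gives $A\cdot E_i\ge0$ for all $i$, contradicting $A^2<0$.
\medskip

Conversely, take any curve in the class and a general constant combination $\omega$ of a basis. Blowing up a corner replaces $\cE$ and $H$ by their pull-backs. After finitely many such blow-ups, the ideal of coefficients of the basis is principal and monomial at every corner. Then $Z=Z(\omega)$ contains no corner. We first work on this larger resolution.

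Put $Y=H/2-L(\omega)=\sum y_iE_i$, and complete $\omega$ to a basis $\omega,\omega'$. By generality $L(\omega')\ge L(\omega)$. So $\omega\wedge\omega'$ is a holomorphic section of $\cO(2Y)$, with divisor $2Y$, and it vanishes on the scheme $Z$. Thus $Y\ge0$, and the ideal of $Z$ at a point of $E_i=\{s=0\}$ contains $s^{2y_i}$. With $z_i=\operatorname{length}(Z\cap E_i)$ we obtain
\[\operatorname{length}Z\le2\sum y_iz_i .\]
Divide $\omega|_E$ by its zeros and apply Proposition \ref{prop:bound}. We get a pattern with $q_i\le-L(\omega)\cdot E_i-z_i$. The divisor $A=Y_\cP-Y$ satisfies $-A\cdot E_i\ge z_i$, so $A\ge0$ and $Y_\cP\ge0$. Moreover,
\[-Y_\cP^2\ge-Y^2-2Y\cdot A\ge-Y^2+\operatorname{length}Z .\]
By \eqref{eq:tau2}, $\tau\le\tau(\cP)$.

It remains to undo the additional blow-ups one at a time. Let $E_k$ be the last exceptional curve; it has valence $2$. If $k$ is not marked, the pattern descends and $Y_\cP$ is a pull-back. If $k$ is marked, it comes from a corner $E_i\cap E_j$. Since $i$ and $j$ are not both rupture vertices, we may assume that $i\notin\cD$. Move the mark to $i$. This adds the effective divisor $E_k+\sum_nG_{nj}E_n$ to $Y_\cP$. It increases $-Y_\cP^2$ by $2y_j+G_{jj}-1\ge0$, where $y_j$ is now the coefficient of $E_j$ in $Y_\cP$. In this way we reach a pattern on $X$ with $Y_\cP\ge0$ and $\tau\le\tau(\cP)$.
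\end{proof}

\begin{ex}
Consider three branches with semigroup $\langle5,8\rangle$ and pairwise intersection multiplicities $41$, so that $\mu=328$. Curves in this class with $\tau=258$ and $\tau=261$ are given in \cite{AH}. At the vertex $P$ carrying the three arrows, the left side of \eqref{eq:crit} is $\frac32+1-\frac5{41}>2$, which accounts for the variation. The patterns allowed in Theorem \ref{thm:max} have $\cD=\{P\}$ and a mark on one of the first four exceptional components. They give $\tau=268,265,260,257$. So the maximal Tjurina number of the class is $268$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AbH} M.~O.~R. de Abreu and M.~E. Hernandes, \emph{On the analytic invariants and semiroots of plane branches}, J. Algebra 598 (2022), 284--307.

\bibitem{ABM} M. Alberich-Carrami\~nana, P. Almir\'on, G. Blanco and A. Melle-Hern\'andez, \emph{The minimal Tjurina number of irreducible germs of plane curve singularities}, Indiana Univ. Math. J. 70 (2021), 1211--1220.

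\bibitem{Alm} P. Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, Math. Nachr. 295 (2022), 1254--1263.

\bibitem{AH} P. Almir\'on and M.~E. Hernandes, \emph{The Tjurina number of a plane curve with two branches and high intersection multiplicity}, Math. Z. 312 (2026); arXiv:2501.12836.

\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem{FN} A. Fujiki and S. Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. 7 (1971/72), 637--644.

\bibitem{Gen20} Y. Genzmer, \emph{The Saito module and the moduli of a germ of curve in $(\mathbb C^2,0)$}, arXiv:2009.09194.

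\bibitem{Gen24} Y. Genzmer, \emph{The Saito vector field of a germ of complex plane curve}, arXiv:2403.06587.

\bibitem{GH20} Y. Genzmer and M.~E. Hernandes, \emph{On the Saito basis and the Tjurina number for plane branches}, Trans. Amer. Math. Soc. 373 (2020), 3693--3707.

\bibitem{GH24} Y. Genzmer and M.~E. Hernandes, \emph{On the Saito number of plane curves}, arXiv:2406.13729.

\bibitem{LN} A. Lins Neto, \emph{Construction of singular holomorphic vector fields and foliations in dimension two}, J. Differential Geom. 26 (1987), 1--31.

\bibitem{LP} I. Luengo and G. Pfister, \emph{Normal forms and moduli spaces of curve singularities with semigroup $\langle2p,2q,2pq+d\rangle$}, Compositio Math. 76 (1990), 247--264.

\bibitem{Saito} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{W85} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. 55 (1985), 269--288.

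\bibitem{W93} J. Wahl, \emph{Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities}, Math. Ann. 295 (1993), 81--110.

\bibitem{Wall} C.~T.~C. Wall, \emph{Singular points of plane curves}, London Math. Soc. Stud. Texts 63, Cambridge Univ. Press, 2004.

\end{thebibliography}

\end{document}
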